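# Optimal Adler-Weisberger Constraints on the Pion Couplings of s-Wave and p-Wave Heavy Baryons

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine everything that the Adler-Weisberger sum rules, saturated with nonexotic resonances, imply for the pion couplings of a finite set of baryons with one heavy quark. The answer is a system of linear matrix inequalities, which we prove to be necessary and sufficient. It covers all couplings of the s-wave and p-wave baryons, including those among the p-wave states. Adding the forward superconvergence relation can remove at most the boundary of the allowed region. The quadratic bound of Pirjol and Yan on the sextet coupling $g_1$ is replaced by a stronger linear one, and their polarized sum rule acquires S-D interference terms. In the constituent quark model the allowed region is obtained in closed form. For the value of $g_2$ given by the $\Sigma_c$ widths, the quark model limit on $|h_2|$ falls from 0.59 to 0.50, while $\Lambda_c(2595)$ decay gives $0.63\pm0.07$.

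## I. Introduction

Heavy quark symmetry and chiral symmetry fix the form of the pion interactions of heavy baryons [1], but leave their strengths free. Pirjol and Yan [2] listed 46 couplings for the s-wave and p-wave states and constrained some of them with Adler-Weisberger (AW) sum rules on the two s-wave targets. Since then $g_2$, $h_2$ and some D-wave couplings have been extracted from improved data [3], and the s-wave couplings have been computed on the lattice [4].

The sum rules of [2] are diagonal elements of Weinberg's chiral algebra [5]. This algebra is usually applied by assigning a few hadrons to chosen chiral representations [6,7]. Chiral models of heavy baryons also start from such a choice [8]. For heavy mesons Beane allowed arbitrary mixing and showed that each helicity-zero coupling is at most one in modulus [9]. We know of no determination of the joint region allowed to the heavy baryon couplings when the rest of the spectrum is arbitrary. That region is the subject of this paper.

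Sections II and III arrange the states and couplings into matrices of fixed helicity. In Section IV we reduce the sum rules to two matrix equations and derive the inequalities which they impose on any finite set of multiplets. We then show that every solution of the inequalities belongs to a spectrum satisfying all the sum rules. Section V solves the inequalities in the quark model, Section VI gives numerical applications, and Section VII states the limits of the result. The superconvergence relation is treated in the Appendix.

## II. Heavy baryon states of fixed helicity

We work in the chiral and heavy quark limits, with flavor SU(3) symmetry. The heavy spin decouples. A multiplet $n$ is specified by its flavor representation, $\mathbf 6$ or $\bar{\mathbf 3}$, its mass, and the integer spin $j_n$ and parity $P_n$ of its light degrees of freedom.

We keep the names of [2]. The s-wave multiplets are $\Lambda_c\,(\bar{\mathbf 3},0^+)$ and $\Sigma_c\,(\mathbf 6,1^+)$. The symmetric p-wave multiplets are $\Lambda_{c1}\,(\bar{\mathbf 3},1^-)$ and $\Sigma_{c0},\Sigma_{c1},\Sigma_{c2}\,(\mathbf 6;0^-,1^-,2^-)$. Primes mark the antisymmetric p-wave multiplets.

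Let $\lambda$ be the projection of the light spin on the pion direction. For a given list of multiplets, $V_\lambda$ is the real vector space with one orthonormal basis vector $|n,\lambda\rangle$ for each multiplet with $j_n\ge|\lambda|$. We define $\Pi=+1$ on sextets and $\Pi=-1$ on antitriplets. Reflection in a plane containing the pion direction acts as

$$R|n,\lambda\rangle=P_n(-1)^{j_n-\lambda}|n,-\lambda\rangle. \tag{2.1}$$

## III. Strong couplings of the heavy baryons

Pion emission conserves $\lambda$ and is described by matrices $X^a$. With $f_\pi=132$ MeV and mass difference $\omega$, they are normalized by

$$\Gamma(n\to n'\pi^a)=\frac{\omega^3}{\pi f_\pi^2(2j_n+1)}\sum_\lambda|\langle n',\lambda|X^a|n,\lambda\rangle|^2. \tag{3.1}$$

Regard $\mathbf 6$ and $\bar{\mathbf 3}$ as the symmetric and antisymmetric parts of $\mathbf 3\otimes\mathbf 3$, with generators $t_1^a$ and $t_2^a$ on the two factors. The flavor generator $T^a=t_1^a+t_2^a$ preserves the two parts, and $d^a=t_1^a-t_2^a$ exchanges them. An octet operator has one reduced matrix element between any two of these representations. Hence, with no quark model assumption,

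$$X^a=D\otimes T^a+F\otimes d^a,\qquad D=\begin{pmatrix}A&0\\0&C\end{pmatrix},\quad F=\begin{pmatrix}0&B^T\\B&0\end{pmatrix}. \tag{3.2}$$

Here $A$ connects sextets, $C$ connects antitriplets, and $B$ takes sextets to antitriplets. We write $G=D+F$, so that $D$ and $F$ are the even and odd parts of $G$ under $\Pi$.

There are two kinematic conditions on $G$.

(i) Time reversal makes $G$ real and symmetric, and parity gives $RGR=-G$.

(ii) A pion in partial wave $L$ contributes a term proportional to $\langle j\lambda;L0|j'\lambda\rangle$. For $L\ge2$ its coefficient contains $\omega^{L-1}$. The Clebsch-Gordan coefficients of the allowed waves span all functions of $\lambda$ compatible with (i). The entries between multiplets of different mass are therefore otherwise free, while degenerate multiplets couple only in S and P waves.

Every coupling of the chiral Lagrangian is a partial wave of some entry of $G$. Table 1 gives the entries which we need explicitly. For example, the $\Lambda_{c1}\Sigma_c\pi$ vertex of [2] is proportional to

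$$h_2\,\omega\,\delta_{ik}+h_8\left(2q_iq_k-\tfrac23\vec q^{\,2}\delta_{ik}\right), \tag{3.3}$$

where $i,k$ are the polarizations of the two light spins and $|\vec q\,|=\omega$. Equation (3.3) fixes our convention for the relative sign of S-wave and D-wave couplings.

| Transition | $\lambda=0$ | $\lambda=1$ |
|---|---|---|
| $\Sigma_c$–$\Lambda_c$ | $b=\sqrt{3/2}\,g_2$ | – |
| $\Sigma_c$–$\Sigma_c$ | $0$ | $a=\frac34g_1$ |
| $\Sigma_c$–$\Lambda_{c1}$ | $u=(h_2+\frac43h_8\omega)/\sqrt2$ | $w=(h_2-\frac23h_8\omega)/\sqrt2$ |
| $\Sigma_c$–$\Sigma_{c1}$ | $(h_4+\frac43h_9\omega)/2$ | $(h_4-\frac23h_9\omega)/2$ |
| $\Sigma_c$–$\Sigma_{c2}$ | $0$ | $h_{11}\omega/\sqrt2$ |
| $\Sigma_c$–$\Lambda'_{c2}$ | $0$ | $h_{15}\omega$ |
| $\Lambda_c$–$\Sigma_{c0}$ | $h_3/\sqrt2$ | – |
| $\Lambda_c$–$\Sigma_{c2}$ | $2h_{10}\omega/\sqrt3$ | – |
| $\Lambda_{c1}$–$\Lambda_{c1}$ | $0$ | $f_1$ |

**Table 1.** Entries of $G$ in terms of the couplings of [2], up to an overall sign in each row. Each $\omega$ belongs to its own transition. For $\Sigma_c$–$\Lambda'_{c1}$ replace $(h_2,h_8)$ by $(h_7,h_{13})$. For $\Sigma_c$–$\Sigma'_{c1}$ replace $(h_4,h_9)$ by $(h_5,h_{12})$.

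## IV. Adler-Weisberger sum rules for heavy baryons

### A. Narrow width sum rules

Suppose that the flavor-antisymmetric forward amplitudes for $\pi n\to\pi n'$ satisfy unsubtracted dispersion relations saturated by narrow states. Weinberg showed [5] that in each helicity sector

$$[X^a,X^b]=if^{abc}T^c. \tag{4.1}$$

We assume (4.1), with a spectrum consisting of sextets and antitriplets. These are the narrow width assumptions of [2], applied to all initial and final multiplets. Exotic states are considered in Section IV.D.

Equation (4.1) is equivalent to

$$D^2+F^2=1,\qquad DF=0. \tag{4.2}$$

To see this, use $[T^a,T^b]=[d^a,d^b]=if^{abc}T^c$. The blocks of (4.1) which are diagonal in $\Pi$ give the first equation. The block from sextets to antitriplets reads

$$BA\otimes(d^aT^b-d^bT^a)+CB\otimes(T^ad^b-T^bd^a)=0. \tag{4.3}$$

Take $a,b$ to be isospin indices. Between nonstrange states the second flavor factor vanishes, because the final state is an isoscalar. The first is a nonzero multiple of $\epsilon^{abc}$, so $BA=0$. Between the strange doublets the second factor is $\frac14[\tau^a,\tau^b]$, so $CB=0$. These two conditions say that $DF=0$. Conversely, they imply (4.3) for all $a,b$.

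The diagonal elements of the first equation in (4.2) are the elastic sum rules. On $\Sigma_c$ they read

$$\lambda=0:\quad 1=b^2+u^2+\cdots,\qquad\qquad\lambda=1:\quad 1=a^2+w^2+\cdots. \tag{4.4}$$

Their spin average is Eq. (4.14) of [2]. Two thirds of their difference gives

$$\begin{aligned}\tfrac38g_1^2-g_2^2={}&\tfrac43(h_2h_8+h_7h_{13})\,\omega+\tfrac23(h_4h_9+h_5h_{12})\,\omega\\&+\left[\tfrac49(h_8^2+h_{13}^2)+\tfrac29(h_9^2+h_{12}^2)-\tfrac13h_{11}^2-\tfrac23h_{15}^2\right]\omega^2+\cdots,\end{aligned} \tag{4.5}$$

where each term carries its own $\omega$. The second line agrees with Eq. (4.17) of [2], but the first line is missing there. It arises because the S and D waves in (3.3) interfere on a polarized target. Thus the S-wave couplings do not drop out, and the leading p-wave correction to the quark model relation $\frac38g_1^2=g_2^2$ is of first order in $\omega$.

### B. The allowed region

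Consider any finite list of multiplets, with given masses and with couplings obeying (i) and (ii). Our main result is the following.

*The list is part of a spectrum satisfying all the sum rules (4.1) if and only if, for each $\lambda\ge0$, there is a real symmetric matrix $N$ on $V_\lambda$, commuting with $\Pi$, such that*

$$1-N\pm D\ge0,\qquad N\pm F\ge0. \tag{4.6}$$

*When (4.6) holds, finitely many additional multiplets suffice, and they can all be taken heavier than any prescribed mass.*

The inequalities mean that the matrices are positive semidefinite, for both signs. We call $G$ admissible if it satisfies (4.6) for some $N$. The admissible matrices form a convex set containing zero. Direct sums of admissible matrices are admissible, and so are their restrictions to subspaces invariant under $\Pi$.

We first prove necessity. Let $\hat D$ and $\hat F$ be the matrices of the complete spectrum. The first equation in (4.2) shows that they are bounded, even if the spectrum is infinite. The second equation and its transpose give

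$$\hat D^3=\hat D(1-\hat F^2)=\hat D,\qquad \hat F^3=\hat F(1-\hat D^2)=\hat F. \tag{4.7}$$

Both therefore have eigenvalues $0,\pm1$ only. The matrix $\hat N=\hat F^2$ commutes with $\Pi$ and obeys

$$1-\hat N\pm\hat D=\hat D^2\pm\hat D\ge0,\qquad\hat N\pm\hat F=\hat F^2\pm\hat F\ge0. \tag{4.8}$$

Restricting (4.8) to the listed states gives (4.6). Sufficiency is proved in Section IV.C.

Several consequences are immediate. Adding the two inequalities in (4.6) gives $\|G\|\le1$. The sextet block of the first inequality in (4.8), with the unlisted antitriplets dropped, gives

$$B^TB\pm A\le1. \tag{4.9}$$

If $C=0$, this condition is also sufficient, since one can take $N=\mathrm{diag}(B^TB,1)$. Taking a Schur complement shows that (4.9) is then the same as $\|G\|\le1$.

The $\Sigma_c$ element of (4.9) at $\lambda=1$ is

$$\tfrac34|g_1|+\tfrac12\left(h_2-\tfrac23h_8\omega\right)^2+\tfrac12\left(h_7-\tfrac23h_{13}\omega\right)^2+h_{15}^2\omega^2\le1. \tag{4.10}$$

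The elastic sum rule gives this inequality with $(\frac34g_1)^2$ in place of $\frac34|g_1|$. The difference must be supplied by excited sextets, since $\hat A^2\ge\pm\hat A$ implies

$$\sum_{n\ne\Sigma_c}\hat A_{n\Sigma_c}^2\ge|a|\,(1-|a|)\qquad(\lambda=1). \tag{4.11}$$

For the three multiplets $\Lambda_c$, $\Sigma_c$, $\Lambda_{c1}$ the matrix $N$ can be eliminated. At $\lambda=0$ we have $D=0$ by (i), so the condition is $\|F\|\le1$. At $\lambda=1$, write $N=\mathrm{diag}(N_6,N_{\bar3})$. Then (4.6) requires $0\le N_6\le1-|a|$, $0\le N_{\bar3}\le1-|f_1|$ and $w^2\le N_6N_{\bar3}$. The exact region for the five couplings is therefore

$$\begin{gathered}|g_1|\le\tfrac43,\qquad|f_1|\le1,\qquad\tfrac32g_2^2+\tfrac12\left(h_2+\tfrac43h_8\omega\right)^2\le1,\\ \tfrac12\left(h_2-\tfrac23h_8\omega\right)^2\le\left(1-\tfrac34|g_1|\right)\left(1-|f_1|\right).\end{gathered} \tag{4.12}$$

Its projection on the $(g_1,g_2)$ plane is a full rectangle. The sum rules alone thus imply no relation between $g_1$ and $g_2$.

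### C. Completing the spectrum

We first solve the problem in a single helicity sector. Given (4.6), define four positive semidefinite matrices, labeled by a pair of signs $s=(s_1,s_2)$:

$$E_{++}=\tfrac12(1-N+D),\quad E_{--}=\tfrac12(1-N-D),\quad E_{+-}=\tfrac12(N+F),\quad E_{-+}=\tfrac12(N-F). \tag{4.13}$$

They satisfy

$$\sum_sE_s=1,\qquad\sum_ss_1E_s=G,\qquad\Pi E_{s_1s_2}\Pi=E_{s_2s_1}. \tag{4.14}$$

In the language of measurement theory, (4.6) says that $G$ and $\Pi G\Pi$ are jointly measurable [10]. The next step is the standard Naimark dilation of the joint measurement [11].

Let $K$ be the direct sum of four copies of $V_\lambda$, with components $\psi_s$. Define

$$(Wv)_s=E_s^{1/2}v,\qquad(\Gamma_i\psi)_s=s_i\psi_s,\qquad(\Pi_K\psi)_{s_1s_2}=\Pi\psi_{s_2s_1}. \tag{4.15}$$

By (4.14),

$$W^TW=1,\qquad\Pi_KW=W\Pi,\qquad W^T\Gamma_1W=G.$$

So $W$ embeds the listed states in $K$ with their flavors unchanged, and $\Gamma_1$ extends their couplings. Since $\Pi_K\Gamma_1\Pi_K=\Gamma_2$, the even and odd parts of $\Gamma_1$ are $\frac12(\Gamma_1\pm\Gamma_2)$. These satisfy (4.2), because the $\Gamma_i$ commute and square to one.

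For $\lambda=0$ we must also respect $R$. Since $R$ reverses the signs of $D$ and $F$, we may replace $N$ by $\frac12(N+RNR)$ in (4.6). Then $RE_sR=E_{-s}$. The involution $(R_K\psi)_s=R\psi_{-s}$ commutes with $\Pi_K$, anticommutes with $\Gamma_1$, and obeys $R_KW=WR$.

It remains to assemble the new states into multiplets of definite spin, without violating (ii). We treat the helicities in decreasing order, from the largest spin in the list down to zero. At stage $\lambda$ we will add only multiplets of spin $\lambda$.

Suppose that the stages $j>\lambda$ are complete. Let $G^{(j)}$ be the matrix of couplings, at helicity $j$, among the multiplets added at stage $j$. It is a restriction of a solution of (4.2), so it is admissible. At helicity $\lambda$ we give the enlarged list the couplings

$$G'_\lambda=G_\lambda\oplus\bigoplus_{j>\lambda}\frac{\lambda}{j}\,G^{(j)}. \tag{4.16}$$

This matrix is admissible by convexity, and we apply (4.15) to it.

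In the orthogonal complement of the image of $W$, choose an orthonormal basis of eigenvectors of $\Pi_K$, and also of $R_K$ if $\lambda=0$. Declare each basis vector to be the highest helicity state of a new multiplet of spin $\lambda$. Its flavor is given by $\Pi_K$. Its parity is positive if $\lambda>0$, and is the eigenvalue of $R_K$ if $\lambda=0$. Give the new multiplets masses above all those used so far.

The new multiplets have no states of helicity greater than $\lambda$, so the sectors already solved are unaffected. After the last stage, we define the negative helicity sectors by $RGR=-G$. Equations (4.2) and condition (i) then hold in every sector.

Finally we check (ii). A new multiplet differs in mass from the original ones and from those of other stages, so these couplings are unrestricted. Within a stage $j>0$, the multiplets have equal spin and parity, and by (4.16) their couplings are proportional to $\lambda$. This is a pure P wave. Within the last stage the couplings connect $0^+$ to $0^-$, which is a pure S wave. This completes the proof.

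The Appendix shows that, for any $0\le\kappa<1$, the couplings $\kappa G$ can be completed so that Weinberg's superconvergence relation holds as well. That relation, together with knowledge of the masses in the list, can therefore remove at most boundary points of the region (4.6).

### D. Exotic contributions

The effect of exotic resonances on (4.9) can be bounded using isospin alone. Suppose that each helicity sector contains finitely many nonstrange states, of arbitrary integer isospin, satisfying (4.1). They form a representation of SU(2)×SU(2) with generators $\frac12(T^a\pm X^a)$.

On the isovector states $T^aX^a=2\hat A$. This operator is also the difference $j_L(j_L+1)-j_R(j_R+1)$ of the two Casimir operators. A representation $(j_L,j_R)$ contains an isovector only if $|j_L-j_R|$ is 0 or 1. In the first case $\hat A=0$, and in the second $|\hat A|=1+\min(j_L,j_R)$. No eigenvalue has modulus strictly between 0 and 1, so $\hat A^2\ge\pm\hat A$ still holds. In particular, (4.11) is valid in the presence of exotic states.

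The sum rule on isovector targets now reads $\hat A^2+\hat B^T\hat B-\mathcal E=1$. Here $\mathcal E\ge0$ is the contribution of isospin 2 intermediate states, which enter with a negative sign. If $\epsilon$ is the largest eigenvalue of $\mathcal E$ restricted to the list, then

$$B^TB\pm A\le1+\epsilon. \tag{4.17}$$

When $C=0$, a Schur complement gives $\|G\|\le1+\epsilon$.

## V. Constraints on the constituent quark model

Consider the s-wave and symmetric p-wave multiplets. In the quark model their states are products of two light quark spins and an orbital state, either $|0\rangle$ or $|i\rangle$ with $i=x,y,z$. Spin triplets are sextets and spin singlets are antitriplets. Let $\vec\sigma$ act on the first quark, and put $O_i=|i\rangle\langle0|+|0\rangle\langle i|$. The one-quark transition operator of [2] is

$$G=g\,\sigma_z+u\,\sigma_zO_z+w\,(\sigma_xO_x+\sigma_yO_y), \tag{5.1}$$

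where $g$ is the quark axial coupling, with $0<g<1$. As in the quark model sum rule of [2], we take a common $\omega$ for the moment.

Comparison with Table 1 reproduces the relations

$$|a|=|b|=g,\qquad h_3^2=3h_2^2,\qquad h_4^2=4h_2^2,\qquad h_8^2=h_9^2=h_{10}^2=\tfrac12h_{11}^2.$$

It also gives $h_4h_9=-2h_2h_8$, so the interference terms of these states cancel in (4.5). The constraint found in [2] is

$$g^2+u^2+2w^2=g^2+\tfrac32h_2^2+\tfrac43h_8^2\omega^2\le1. \tag{5.2}$$

We will show that the exact allowed region is the smaller ellipse

$$\frac{u^2}{(1-g)^2}+\frac{2w^2}{1-g^2}\le1. \tag{5.3}$$

Every term of (5.1) is linear in $\vec\sigma$ and vanishes between spin singlets. Hence $C=0$, and admissibility is equivalent to $\|G\|\le1$.

The operator $G$ does not involve the second spin, so it splits into blocks labeled by the projection of $\vec L+\frac12\vec\sigma$. Projections $\pm\frac32$ give the eigenvalues $\pm g$. For projection $+\frac12$, use the basis $|0\uparrow\rangle$, $|z\uparrow\rangle$, $(|x\downarrow\rangle+i|y\downarrow\rangle)/\sqrt2$. The block is

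$$M=\begin{pmatrix}g&u&\sqrt2w\\u&g&0\\\sqrt2w&0&-g\end{pmatrix}, \tag{5.4}$$

and projection $-\frac12$ gives a block equivalent to $-M$. The conditions $1\mp M\ge0$ reduce to

$$1\mp g-\frac{u^2}{1\mp g}-\frac{2w^2}{1\pm g}\ge0. \tag{5.5}$$

The upper sign gives (5.3), and the lower sign is weaker. This proves the claim. The inequality remains necessary whatever the couplings of the antisymmetric states are.

The area of (5.3) is smaller than that of (5.2) by the factor $\sqrt{(1-g)/(1+g)}$, and the two boundaries touch only at $u=0$. It was suggested in [2] that these states might saturate the s-wave sum rules, with the ratio of D-wave to S-wave couplings left free. We find instead that saturation fixes this ratio:

$$h_8\omega=-\tfrac34h_2,\qquad h_2^2=\tfrac49(1-g^2). \tag{5.6}$$

Only transitions with $\Delta L_z=\pm1$ then survive, a structure familiar from the Melosh transformation [12].

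Maximizing $h_2=\frac{\sqrt2}{3}(u+2w)$ over (5.3) gives the sharp bound

$$h_2^2\le\tfrac29(1-g)(3+g), \tag{5.7}$$

in place of $h_2^2\le\frac23(1-g^2)$. If the D waves are negligible, (5.3) gives the stronger bound $h_2^2\le2(1-g)^2(1+g)/(3-g)$.

The bound (5.7) does not depend on the use of a common $\omega$. It holds when the S-wave and P-wave couplings take their quark model values and all D-wave and F-wave couplings are arbitrary. To prove this, let $m=\pm\frac12$ be the spin projection of the first quark and put

$$\psi_m=\left(\alpha+2m\beta\,\frac{\vec\sigma\cdot\vec O}{\sqrt3}\right)|0,m\rangle,\qquad Y=\frac14\sum_m2m\,|\psi_m\rangle\langle\psi_m|\otimes1. \tag{5.8}$$

Here $\alpha,\beta$ are real with $\alpha^2+\beta^2=1$, and the last factor acts on the second spin. The operator $Y$ has unit trace norm, so $\mathrm{tr}\,YG\le\|G\|$.

The blocks of $Y$ between s-wave and p-wave states are rotational scalars, and its other blocks are components of vectors. Tensors of rank 2 and 3 therefore do not contribute to the trace. The S-wave part of $G$ is $h_2\,\vec\sigma\cdot\vec O/\sqrt2$, and $\sum_i\sigma_i\sigma_z\sigma_i=-\sigma_z$. It follows that

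$$\mathrm{tr}\,YG=g\alpha^2-\tfrac13g\beta^2+\sqrt6\,h_2\alpha\beta.$$

Maximizing over $\alpha,\beta$ yields

$$\frac g3+\sqrt{\tfrac49g^2+\tfrac32h_2^2}\le\|G\|. \tag{5.9}$$

With $\|G\|\le1$ this is (5.7). With exotic states, the right-hand side is at most $1+\epsilon$.

## VI. Phenomenological applications

Cheng and Chua [3] obtain $g_2=0.565^{+0.011}_{-0.024}$ and $h_2=0.63\pm0.07$ from charmed baryon widths. The static lattice results of [4] correspond, in our normalization, to $|a|=0.42\pm0.10$ and $|b|=0.50\pm0.09$. Table 2 compares the old and new quark model limits.

| Source of $g$ | $g$ | From (5.2) [2] | From (5.7) | From (5.3), $h_8=0$ |
|---|---|---|---|---|
| Value used in [2] | 0.75 | 0.54 | 0.46 | 0.31 |
| $\Sigma_c$ widths [3] | 0.69 | 0.59 | 0.50 | 0.37 |
| Lattice [4] | 0.50 | 0.71 | 0.62 | 0.55 |

**Table 2.** Upper limits on $|h_2|$ in the quark model, for central values of $g$.

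With charm inputs throughout, the extracted $h_2$ is compatible with the old limit but exceeds the new one by nearly two standard deviations. By (5.9), accommodating the central values would require an exotic contribution $\epsilon\ge0.13$. We do not regard this as excluding the quark model. The extraction of $h_2$ takes place very close to threshold, and the last row shows that $1/m_c$ corrections to $g$ could remove the discrepancy.

The remaining applications do not use the quark model. The spin-averaged $\Lambda_{c1}$–$\Sigma_c$ splitting is $\omega\simeq120$ MeV. For illustration, take $h_2=0.63$ and $|h_8|\le10^{-3}\ \mathrm{MeV}^{-1}$, the size suggested by dimensional analysis. Then $w^2\ge0.15$, and (4.10) gives

$$|g_1|\le1.13. \tag{6.1}$$

The elastic sum rule (4.4) gives 1.23 with the same inputs. The bound $g_1^2\le\frac83-\frac43g_2^2$ quoted in [2] gives 1.50.

For $|h_8|=10^{-3}\ \mathrm{MeV}^{-1}$, the $h_2h_8$ term in (4.5) has magnitude 0.10. This should be compared with 0.006 for the $h_8^2$ term and with $g_2^2=0.32$. The 10% accuracy estimated in [2] for the relation between $g_1$ and $g_2$ thus needs a cancellation among the interference terms, such as the one in the quark model.

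Finally, (4.11) turns the lattice value of $a$ into a lower bound. Throughout its quoted error range, excited sextets must contribute at least 0.21 to the helicity-one sum rule on $\Sigma_c$. Elastic sum rules alone give no such bound, since they do not distinguish this contribution from that of the antitriplets.

## VII. Conclusions

The inequalities (4.6) express the entire content of the narrow width AW sum rules for any finite set of heavy baryon multiplets. They apply to all the couplings of the s-wave and p-wave Lagrangian. They reduce to (4.12) for $\Lambda_c$, $\Sigma_c$ and $\Lambda_{c1}$, and to (5.3) in the quark model. Apart from its boundary, the allowed region is unchanged by the forward superconvergence relation.

These results rest on resonance saturation and on the heavy quark and chiral limits, so they are not exact bounds in QCD. Equation (4.17) controls exotic resonances, but not the diffractive continuum. The completed spectra establish what the sum rules can imply and are not proposed as realistic models. A smaller region would require further input, such as unitarity, nonforward sum rules, or information on the higher states.

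## Appendix: The superconvergence relation

Let $H$ be the matrix of squared masses. The absence of exotic exchange in forward scattering requires $[X^a,[X^b,H]]$ to be proportional to $\delta^{ab}$ for isospin indices [5]. In SU(3) it may contain only singlet and octet parts.

In the solution (4.15) we have $X^a=\Gamma_1\otimes t_1^a+\Gamma_2\otimes t_2^a$. If $[\Gamma_1,[\Gamma_2,H]]=0$, then

$$[X^a,[X^b,H]]=\sum_{i=1,2}(H-\Gamma_iH\Gamma_i)\otimes\{t_i^a,t_i^b\}, \tag{A1}$$

which has the required form. It is therefore enough to construct $H$ with vanishing blocks $H_{s,-s}$.

Multiplying an admissible matrix by $\kappa<1$ allows us to replace $E_s$ by $\kappa E_s+\frac14(1-\kappa)$, which is strictly positive. If we start from $\kappa G$, every summand in (4.16) has such a factor. We may then assume $E_s>0$ at every stage.

Let $\mu$ be the diagonal matrix of squared masses of the multiplets already present at that stage. Define the antisymmetric matrices

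$$c_s=\tfrac12[E_s,\mu],\qquad p_s=\tfrac18(3c_s-c_{-s}). \tag{A2}$$

Write $s'\sim s$ if the two labels differ in exactly one sign. From $\sum_sc_s=0$ one finds

$$\sum_{s'\sim s}p_{s'}=-\tfrac14(c_s+c_{-s}),\qquad\text{hence}\qquad\sum_{s'\sim s}(p_s-p_{s'})=c_s.$$

For a number $t>0$, set $H_{ss'}=E_s^{-1/2}Z_{ss'}E_{s'}^{-1/2}$, where

$$Z_{ss}=\tfrac12\{E_s,\mu\}+2t,\qquad Z_{ss'}=p_s-p_{s'}-t\quad(s'\sim s),\qquad Z_{s,-s}=0. \tag{A3}$$

This $H$ is symmetric and has $H_{s,-s}=0$. It commutes with $\Pi_K$, and with $R_K$ when $\lambda=0$, because these symmetries permute the $E_s$, preserve the relation $\sim$, and leave $\mu$ invariant.

Moreover $\sum_{s'}Z_{ss'}=E_s\mu$, so $HW=W\mu$. The states already present keep their masses, and the complement of the image of $W$ is invariant under $H$.

The term proportional to $t$ in $\psi^TH\psi$ is

$$t\sum_{s\sim s'}\left|E_s^{-1/2}\psi_s-E_{s'}^{-1/2}\psi_{s'}\right|^2, \tag{A4}$$

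with each pair counted once. It vanishes exactly on the image of $W$, so it is positive definite on the complement. For large $t$, all eigenvalues of $H$ on the complement exceed any prescribed value.

In Section IV.C we now choose the new basis vectors to be eigenvectors of $H$ as well, and take the eigenvalues as their squared masses. The rest of the construction is unchanged. The resulting finite spectrum satisfies both (4.1) and the superconvergence relation in every helicity sector.
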